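\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{\it Remark}
\def\E{\mathbb{E}}
\def\Fq{\mathbb{F}_q}
\def\Capa{\mathbb{C}}
\def\Rst{\mathcal{R}_{st}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\oj{{\bar\jmath}}
\begin{document}

\title{Capacity region of the multiple access channel with distributed
states: coset codes with two-sided memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We enlarge the coset code region of Padakandla and Pradhan for the multiple
access channel with states known non-causally at distributed transmitters. The
test channel is given memory that runs both forward and backward in time,
subject to a stationarity condition. We prove that the enlarged region is the
capacity region of every such channel. For a family of channels on which the
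earlier regions contain only the origin, we find the capacity in closed form,
together with the exact sum rate of every multi-letter extension of the coset
code region. For one member of the family, one bit of memory per transmitter
achieves capacity while no finite extension does. For another, $L$ bits of
memory leave a gap of exact order $1/L$, so the new formula admits no
cardinality bound. We also characterize the channels of zero capacity.
\end{abstract}

\section{Introduction}

With a single transmitter that knows the channel state in advance, random
binning is optimal \cite{GP}. The matter is different for the multiple access
channel with states distributed at the transmitters (MAC-DSTx). Philosof and
Zamir \cite{PZ}, following K\"orner and Marton \cite{KM}, exhibited a binary
additive channel on which bins should be cosets of one linear code. Padakandla
and Pradhan \cite{PP} turned this observation into an achievable rate region
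for an arbitrary MAC-DSTx, combining unstructured codes with codes over fields
and Abelian groups. Heidari, Shirani and Pradhan \cite{HSP} gave a further
region based on quasi-group codes. To our knowledge these are the largest known
single-letter inner bounds.

In all of these schemes the letters of a block are coupled through a randomly
drawn code. This raises two questions. Is a suitable choice of group enough to
reach capacity? If it is not, what must be added to the region of \cite{PP} to
make it tight?

We show that the answer to the first question is no, and that memory suffices
for the second. The development has three stages. In the first (section
\ref{Sec:I}), each encoder is given two memories, one passed to the next
channel use and one passed to the previous use. The decoder is given a memory
of later outputs. The resulting achievable region $\Rst$ is described by the
three inequalities of \cite[Theorem 5]{PP}, with the memories adjoined to the
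states and the output. It involves one channel use and a fixed number of
auxiliary random variables. In the second stage (section \ref{Sec:II}), we
prove that $\Rst$ is the capacity region for arbitrary finite alphabets, state
correlation and costs. We also determine when this region is trivial.

The third stage (section \ref{Sec:III}) measures the improvement on a family of
channels that we solve in closed form. One member has binary inputs and
independent states. Its sum capacity is $1/4$, while the regions of
\cite{PP,HSP} contain only the origin, whatever group is used. Another has sum
capacity $1/8$, which $\Rst$ attains with one-bit encoder memories, while the
$m$-letter extension of the coset code region gives exactly $1/8-2^{-m-2}$. One
would like the alphabets in $\Rst$ to be bounded in terms of the channel. A
third member shows that this is impossible, and we find the exact order of the
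loss caused by a bound.

The closest work in method is that of Salek and Smith \cite{SS}, who recently
characterized the capacity region of the broadcast channel by a stationarity
condition. The forward encoder memory, the backward decoder memory, the removal
of the terminal memory at bounded cost, and the random phase in the converse
are taken from them. Related consistency conditions go back to \cite{Han,VP}.
Their converse delays transmission until the encoder has read a whole block.
States cannot be delayed in this way, and the backward encoder memory is what
replaces the delay here. A pair of memories running in opposite directions is
known in automata theory as a bimachine \cite{Sch}. Salek and Smith also prove
that their formula without binning has no cardinality bound, and leave open the
question for their formula with binning. Our lower bound for the MAC-DSTx
allows arbitrary binning and coset layers.

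\section{Preliminaries: Notation}

All alphabets are finite and logarithms are to base $2$. We write
$[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$, and $h_b$ for the binary entropy
function. The index $j\in\{1,2\}$ denotes a user and $\oj$ the other user. A
symbol without its user index denotes the pair, as in $S=(S_1,S_2)$. Addition
and subtraction in a field or Abelian group are $\oplus$ and $\ominus$.
Whenever auxiliary variables $U_j,V_j$ are present, we put
\[
T=(U_1,U_2,V_1\oplus V_2).
\]

\section{MAC-DSTx: Definitions, largest known achievable rate regions}

\subsection{Definitions}

A MAC-DSTx consists of a state pmf $W_S(s_1,s_2)$, a memoryless channel
$W(y|x_1,x_2,s_1,s_2)$ and cost functions $\kappa_j(x_j,s_j)\ge0$. The states
are i.i.d.\ in time. In a code of length $n$, encoder $j$ maps its message
$M_j$ and the whole sequence $S_j^n$ to $X_j^n$. The messages are uniform and
independent of each other and of the states. The decoder estimates $(M_1,M_2)$
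from $Y^n$.

\begin{definition}
A pair $R\in[0,\infty)^2$ is achievable at cost $\tau$ if, for every $\eta>0$
and all large $n$, some code has rates at least $R_j-\eta$, average error
probability at most $\eta$, and expected costs per letter at most
$\tau_j+\eta$. The capacity region $\Capa(\tau)$ is the closed convex hull of
the achievable pairs. We omit $\tau$ when there are no costs.
\end{definition}

\subsection{Largest known achievable rate regions}

Consider a test channel $W_S(s)\prod_jp(u_j,v_j,x_j|s_j)W(y|x,s)$ that meets
the costs, with $V_1,V_2$ in a finite field. Put $c=\min_jH(V_j|U_j,S_j)$.
Written with entropies, the inequalities that define the region
$\mathcal R_{sf}$ of \cite[Theorem 5]{PP} are
\begin{equation}\label{Eq:PP}
\begin{aligned}
R_j&\le H(U_j|S_j)+c-H(T|U_\oj,Y),\qquad j=1,2,\\
R_1+R_2&\le H(U_1|S_1)+H(U_2|S_2)+c-H(T|Y).
\end{aligned}
\end{equation}
Constant $V_j$ gives the unstructured region, and constant $U_j$ gives the coset
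code region $\beta_f$ of \cite[Theorem 4]{PP}. The group code region
\cite[Theorems 6, 7]{PP} and the quasi-group code region
\cite[Theorem 2]{HSP} take $V_j$ in an Abelian group and replace $c$ by a
quantity that is no larger.\footnote{Take the trivial subgroup in the source
coding group entropy of \cite{PP}, whose mutual information form presupposes
uniform $V_j$. In \cite{HSP}, take $t=r$ and use
$H(W_1\oplus W_2|Q)\ge H(W_i|Q)$.} We call these the \emph{earlier regions}.
The $m$-letter extension of a region is obtained by applying it to $m$ channel
uses and dividing by $m$. The next quantity bounds all the extensions at once.

\begin{definition}
An \emph{$m$-letter test channel} consists of a time-sharing variable $\Omega$
independent of $S^m$ and kernels $p(u_j,v_j,x_j^m|s_j^m,\omega)$, applied
independently for $j=1,2$. Here $V_1,V_2$ lie in a finite Abelian group
$\mathcal V$. Let
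\[
\Psi=\frac12\sum_j\big[H(U_j|S_j^m,\Omega)+H(U_j,V_j|S_j^m,\Omega)\big]
-H(T|Y^m,\Omega),
\]
and let $\sigma_m$ be the supremum of $\Psi/m$ over all $m$-letter test
channels.
\end{definition}

A minimum is at most an average. Hence $R_1+R_2\le\sigma_m$ throughout the
$m$-letter extension of each earlier region.

\subsection{A cross dirty MAC}\label{Sec:CD}

Let $Z_1,Z_2$ be uniform on $\Fq$, and let $Q=(Q_1,Q_2)\in\{0,1\}^2$ have any
pmf, with $\lambda_j=P(Q_j=1)$. These three variables are independent, and
$S_j=(Q,Z_j)$. The inputs lie in $\Fq$ and there are no costs. Put
\[
A=X_1\oplus Z_2,\qquad B=X_2\oplus Z_1 .
\]
The channel draws $K$ uniformly from $\{1,2\}$, unknown to the encoders. It
outputs $Y=(Q,K,Q_1A)$ if $K=1$ and $Y=(Q,K,Q_2B)$ if $K=2$. We call this the
cross dirty MAC (CD-MAC). Each encoder knows the interference on the other's
band, $Q$ tells which bands are open, and the receiver listens to one band at
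random.

Take two uses $i,k$ with $Q_{1i}=Q_{2k}=1$ and send
\begin{equation}\label{Eq:pair}
X_{1i}=Z_{1k}\oplus V_1,\quad X_{2k}=Z_{2i}\ominus V_2,\qquad\text{so that}
\quad A_i\ominus B_k=V_1\oplus V_2 .
\end{equation}
If $i\ne k$, the receiver sees both $A_i$ and $B_k$ with probability $1/4$. If
$i=k$, it never does. When $i\neq k$, one encoder has to remember a state and
the other has to look ahead to one. These are the two abilities that we now add
to the test channel.

\section{Stage I: An achievable rate region using test channels with
memory}\label{Sec:I}

Encoder $j$ has a forward memory $F_j$ and a backward memory $G_j$, and the
decoder has a backward memory $D$. Unprimed memories are the values just before
a channel use. Primed memories, on the same alphabets, are the values just
after it.

\begin{definition}\label{Def:st}
A \emph{stationary test channel} is a pmf of the form
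\begin{multline}\label{Eq:fact}
p(f)\,p(g')\,W_S(s)\prod_{j=1}^2\Big[p(u_j,v_j,f_j'|f_j,s_j)\,
p(g_j|g_j',s_j)\,p(x_j|f_j,s_j,u_j,v_j,g_j')\Big]\\
\times W(y|x,s)\,p(d'|f',g')\,1\{d=\phi(d',y)\},
\end{multline}
where $V_1,V_2$ lie in a finite field and $\phi$ is a map, such that
\begin{equation}\label{Eq:stat}
(F,G,D)\text{ and }(F',G',D')\text{ have the same pmf.}
\end{equation}
With $\Gamma=\min_jH(V_j|U_j,S_j,F_j)$, its region is the set of
$R\in[0,\infty)^2$ satisfying
\begin{equation}\label{Eq:new}
\begin{aligned}
R_j&\le H(U_j|S_j,F_j)+\Gamma-H(T|U_\oj,Y,D'),\qquad j=1,2,\\
R_1+R_2&\le H(U_1|S_1,F_1)+H(U_2|S_2,F_2)+\Gamma-H(T|Y,D').
\end{aligned}
\end{equation}
Let $\Rst(\tau)$ be the closed convex hull of these regions over all stationary
test channels with $\E\kappa_j(X_j,S_j)\le\tau_j$ for $j=1,2$.
\end{definition}

\begin{thm}\label{Thm:ach}
$\Rst(\tau)\subseteq\Capa(\tau)$.
\end{thm}

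With constant memories, (\ref{Eq:stat}) is vacuous and (\ref{Eq:new}) is
(\ref{Eq:PP}). Thus $\Rst$ contains $\mathcal R_{sf}$.

The idea of the proof is to chain $n$ copies of the test channel and to code
over many independent chains. We need two lemmas. The first, proved in appendix
\ref{App:code}, is a simultaneous decoding form of \cite[Theorem 5]{PP}.

\begin{lemma}\label{Lem:code}
Consider an $m$-letter test channel that meets the costs per letter, with
$\mathcal V$ a vector space over a finite field. Let $a_1,a_2,c\ge0$ satisfy
\[
a_j\le H(U_j|S_j^m,\Omega),\qquad a_j+c\le H(U_j,V_j|S_j^m,\Omega).
\]
Suppose $R\in[0,\infty)^2$ satisfies each of the three inequalities
\[
R_j\le a_j+c-H(T|U_\oj,Y^m,\Omega),\qquad
R_1+R_2\le a_1+a_2+c-H(T|Y^m,\Omega)
\]
whose left side is positive. Then $R/m\in\Capa(\tau)$.
\end{lemma}

The second lemma describes a chain. By the \emph{rules} of (\ref{Eq:fact}) we
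mean the bracketed kernels, $W$ and $\phi$. A \emph{run} of the rules is a
process on an interval of integers. Use $t$ has the state $S_t$ and its own
independent randomness, and it obeys the rules with
\[
(F,G,D)=(F_{t-1},G_{t-1},D_{t-1}),\qquad (F',G',D')=(F_t,G_t,D_t).
\]
Let $\Pi_t^-$ collect the states and randomness of the uses up to $t$, and
$\Pi_t^+$ those of the uses after $t$. Each of the two may also contain a
further independent variable, the same for all $t$, that sets boundary
conditions. The run is \emph{regular} if, for every $t$, $F_t$ is a function of
$\Pi_t^-$, $G_t$ is a function of $\Pi_t^+$, and $D_t$ is a function of
$(F_t,\Pi_t^+)$.

\begin{lemma}\label{Lem:run}
Use $t$ of a regular run has a pmf of the form (\ref{Eq:fact}). The factors
$p(f)$, $p(g')$ and $p(d'|f',g')$ are the laws of $F_{t-1}$, of $G_t$, and of
$D_t$ given $(F_t,G_t)$. If the run is indexed by all integers and is shift
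invariant, this pmf is a stationary test channel.
\end{lemma}
\begin{IEEEproof}
The variables $F_{t-1}$, $S_t$, $G_t$ and the randomness of use $t$ are
independent. This gives all factors of (\ref{Eq:fact}) but the last two. The
variables occurring in those factors are functions of $(\Pi_t^-,G_t)$, and
$\Pi_t^-,\Pi_t^+$ remain independent given $G_t$. Hence $D_t$ is conditionally
independent of these variables given $(F_t,G_t)$. Finally
$D_{t-1}=\phi(D_t,Y_t)$. Shift invariance gives (\ref{Eq:stat}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{Thm:ach}]
Fix a stationary test channel $p$ that meets the costs, and an integer $n$.
Draw $F_0\sim p(f)$ and $G_n\sim p(g')$, independently of each other and of
$S^n$, and put $\Omega=(F_0,G_n)$. Encoder $j$ generates
$(U_{jt},V_{jt},F_{jt})$ for $t=1,\dots,n$, then $G_{j,t-1}$ for
$t=n,\dots,1$, and then $X_j^n$. It uses only $S_j^n$, $\Omega$ and private
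randomness. We therefore have an $n$-letter test channel with auxiliary
variables $U_j^n,V_j^n$. For the analysis, draw $D_n$ from $p(d'|F_n,G_n)$ and
put $D_{t-1}=\phi(D_t,Y_t)$. The resulting run is regular.

We claim that every use has pmf $p$. By (\ref{Eq:stat}) and induction, all
$F_t$ have law $p(f)$ and all $G_t$ have law $p(g')$. By lemma \ref{Lem:run},
use $t$ then has pmf $p$ as soon as $D_t$ has conditional law $p(d'|f',g')$
given $(F_t,G_t)$. This holds for $t=n$. If it holds for $t$, then
$(F_{t-1},G_{t-1},D_{t-1})$ is distributed as $(F,G,D)$, and hence as
$(F',G',D')$. So it holds for $t-1$, and the claim follows. In particular the
costs are met.

Given $(F_{j,t-1},S_{jt})$, the pair $(U_{jt},V_{jt})$ is drawn with fresh
randomness. Applying the chain rule and conditioning the $t$th term also on
$F_{j,t-1}$ gives
\begin{equation}\label{Eq:enc}
H(U_j^n|S_j^n,\Omega)\ge nH(U_j|S_j,F_j),\qquad
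H(U_j^n,V_j^n|S_j^n,\Omega)\ge nH(U_j,V_j|S_j,F_j).
\end{equation}
Let $\ell=\log\min\{|\mathcal D|,|\mathcal F_1||\mathcal F_2|\}$. The Markov
chain $D_n-(F_n,\Omega)-(T^n,Y^n)$ gives $I(D_n;T^n,Y^n|\Omega)\le\ell$. Every
$D_t$ is a function of $(Y^n,D_n)$. Therefore
\begin{equation}\label{Eq:dec}
H(T^n|Y^n,\Omega)\le\ell+\sum_{t}H(T_t|Y_t,D_t)=\ell+nH(T|Y,D'),
\end{equation}
and in the same way $H(T^n|U_\oj^n,Y^n,\Omega)\le\ell+nH(T|U_\oj,Y,D')$.

Take $a_j=nH(U_j|S_j,F_j)$ and $c=n\Gamma$ in lemma \ref{Lem:code}. If $R$
satisfies (\ref{Eq:new}), the pair with entries $(nR_j-\ell)^+$ satisfies the
hypothesis of the lemma. Divide by $n$ and let $n\to\infty$.
\end{IEEEproof}

\begin{remark}
Let $\Sigma$ be the right side of the sum rate bound in (\ref{Eq:new}).
Inequalities (\ref{Eq:enc}) and (\ref{Eq:dec}) give $\Psi\ge n\Sigma-\ell$ for
the $n$-letter test channel above. Thus
\begin{equation}\label{Eq:compare}
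\Sigma\le\sigma_n+\ell/n\qquad\text{for every }n.
\end{equation}
\end{remark}

\section{Stage II: The capacity region}\label{Sec:II}

\subsection{The converse}

\begin{thm}\label{Thm:cap}
For every MAC-DSTx and every $\tau$, $\Capa(\tau)=\Rst(\tau)$.
\end{thm}
\begin{IEEEproof}
By theorem \ref{Thm:ach} it suffices to show that each achievable $R$ lies in
$\Rst(\tau)$. Take a small $\eta>0$ and a code of large length $n\ge2$ as in
the definition of achievability. Let its costs be
$\bar\tau_j\le\tau_j+\eta$.

We first remove the excess cost. Let $\kappa_j^0(s)=\min_x\kappa_j(x,s)$ and
$\tau_j^0=\E\kappa_j^0(S_j)$. Achievability forces $\tau_j\ge\tau_j^0$. Let
$\Delta>0$ be a lower bound on the nonzero values of
$\kappa_j(x,s)-\kappa_j^0(s)$ for both $j$. If $\bar\tau_j>\tau_j$, replace
each input letter that is not cheapest for its state by a cheapest one,
independently with probability $(\bar\tau_j-\tau_j)/(\bar\tau_j-\tau_j^0)$.
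The cost becomes $\tau_j$, and the expected fraction of altered letters is at
most $\eta/\Delta$.

Couple the new output $\tilde Y^n$ with $Y^n$ so that they agree wherever
neither input is altered. We have
$I(M_j;\tilde Y^n)\ge I(M_j;Y^n)-H(Y^n|\tilde Y^n)$. Fano's inequality, applied
to the message and to each output letter, gives
\begin{equation}\label{Eq:fano}
r_j:=\frac1nI(M_j;\tilde Y^n)\ge(1-\eta)(R_j-\eta)-\frac1n
-h_b\Big(\frac{2\eta}\Delta\Big)-\frac{2\eta}\Delta\log|\mathcal Y|.
\end{equation}

Next, cut the integers into frames of length $n$ with a uniformly random phase.
Use the modified code in each frame, with fresh messages. At a given use, let
$\Theta\in[n]$ be the position within the frame, and define the following.
\begin{itemize}
\item $U_j$ is the fresh message if $\Theta=1$ and a dummy symbol otherwise.
$V_j=0$.
\item $F_j$ consists of $\Theta$ and, if $\Theta>1$, the message and the
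earlier states of user $j$ in this frame.
\item $G_j'$ consists of the next $n-1$ states of user $j$.
\item $D'$ consists of the position of the next use and the next $n-1$ outputs.
\end{itemize}
The memories $F_j',G_j,D$ are the same objects shifted by one use. Then $F_j'$
is a function of $(F_j,S_j,U_j)$, $G_j$ is a function of $(G_j',S_j)$, and $D$
is a function of $(D',Y)$. The tuple $(F_j,S_j,U_j,G_j')$ contains the
position, the message and all states of user $j$ in the frame, so $X_j$ can be
generated from it. Placing the phase in $\Pi_t^-$ makes this a regular, shift
invariant run. By lemma \ref{Lem:run} one use of it is a stationary test
channel, and it meets the costs.

Both $F_j$ and $D'$ reveal $\Theta$. When $\Theta=1$, the pair $(Y,D')$ holds
the outputs of the frame. Hence $\Gamma=0$, and the right sides of
(\ref{Eq:new}) are $\frac1nI(M_j;M_\oj,\tilde Y^n)$ and
$\frac1nI(M_1,M_2;\tilde Y^n)$. Since the messages are independent, these are
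at least $r_j$ and $r_1+r_2$. So every nonnegative pair below $(r_1,r_2)$ lies
in $\Rst(\tau)$. Let $n\to\infty$ and $\eta\to0$ in (\ref{Eq:fano}).
\end{IEEEproof}

\subsection{Channels of zero capacity}

Whether the capacity region is trivial can be read from the channel directly.
Put $P_y(x,s)=W_S(s)W(y|x,s)$.

\begin{thm}\label{Thm:zero}
Suppose there are no costs. Then $\Capa=\{(0,0)\}$ if and only if, for some $j$
and all $y$, the function $P_y(x,s)$ does not depend on $x_\oj$ and the
function $\sum_{s_\oj}P_y(x,s)$ does not depend on $x_j$. In every other case a
nonzero rate pair is given by a stationary test channel with
$|\mathcal F_j|\le1+2|\mathcal S_j|$, $|\mathcal G_j|\le|\mathcal S_j|$ and
$|\mathcal D|\le2|\mathcal Y|$.
\end{thm}
\begin{IEEEproof}
If the condition holds, then for any code
\[
P(y^n|m_1,m_2)=\sum_{s_j^n}\prod_t\sum_{s_{\oj t}}P_{y_t}(x_t,s_t)
\]
does not depend on the messages. So the capacity region is trivial.

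Suppose the condition fails. We find a code of length two, with messages in
$\{0,1\}$, whose output law depends on the messages. Assume first that no $P_y$
depends on $x_\oj$. Then $\sum_{s_\oj}P_y(x,s)$ depends on $x_j$ for some $y$
and $s_j$. Two strategies of user $j$ that differ only in that state give
different output laws.

Otherwise both inputs matter. Then we can choose letters and states
$s^*,s^\dagger$ for which
\[
a=P_y(x_1,x_2^0,s^*)-P_y(x_1',x_2^0,s^*),\qquad
b=P_{y'}(x_1^0,x_2,s^\dagger)-P_{y'}(x_1^0,x_2',s^\dagger)
\]
are both nonzero. Call encoder $j$ triggered if $m_j=1$ and its two states are
$(s_j^*,s_j^\dagger)$. In the first use, encoder 2 sends $x_2^0$, and encoder 1
sends $x_1$ if triggered and $x_1'$ otherwise. In the second use, encoder 1
sends $x_1^0$, and encoder 2 sends $x_2$ if triggered and $x_2'$ otherwise.
Both encoders are triggered only when the state pairs are $s^*,s^\dagger$, so
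\[
\sum_{m_1,m_2}(-1)^{m_1+m_2}P(y,y'|m_1,m_2)=ab\ne0 .
\]

In either case, fixing one message suitably leaves the other correlated with
the output. The frame construction in the proof of theorem \ref{Thm:cap}, with
$n=2$, then gives a positive rate with the stated alphabets.
\end{IEEEproof}

The cycle formed by two uses of opposite direction resembles the causal loop
that appears in products of process matrices \cite{JS}.

\section{Stage III: Closed-form capacity and the memory required}\label{Sec:III}

\subsection{Capacity of the CD-MAC}

For $\cI,\cJ\subseteq[m]$, let $\mu(\cI,\cJ)=\min\{|\cI|,|\cJ|\}$, except that
$\mu(\cI,\cJ)=0$ when $\cI=\cJ$ is a singleton. In a block of $m$ uses of the
CD-MAC, let $\cI=\{i:Q_{1i}=1\}$ and $\cJ=\{k:Q_{2k}=1\}$.

\begin{thm}\label{Thm:CD}
For the CD-MAC,
\[
\Capa=\Big\{R\in[0,\infty)^2:R_1+R_2\le\tfrac14\min\{\lambda_1,\lambda_2\}
\log q\Big\},\qquad
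\sigma_m=\frac{\log q}{4m}\,\E\mu(\cI,\cJ).
\]
The $m$-letter extension of $\beta_f$ attains $\sigma_m$. In particular
$\sigma_1=0$, so no earlier region contains a nonzero rate pair.
\end{thm}

Both upper bounds come from one inequality, proved in appendix \ref{App:ent}.

\begin{lemma}\label{Lem:ent}
Fix $\cI,\cJ\subseteq[m]$. Let $A_\cI$, $B_\cJ$ and an arbitrary variable $T$
be jointly distributed, with $A_\cI$ uniform on $\Fq^\cI$ and $B_\cJ$ uniform
on $\Fq^\cJ$. Let $E$ be an independent, uniformly random subset of $[m]$. Then
\[
H(T|E,A_{\cI\cap E},B_{\cJ\setminus E})\ge
\tfrac12\big[H(T|A_\cI)+H(T|B_\cJ)\big]-\tfrac14\mu(\cI,\cJ)\log q .
\]
\end{lemma}

\begin{IEEEproof}[Proof of theorem \ref{Thm:CD}]
Given $Q^m$, the output $Y^m$ is equivalent to
$(E,A_{\cI\cap E},B_{\cJ\setminus E})$ with $E=\{i:K_i=1\}$.

\emph{Upper bound on the capacity.} Take a code of length $m$ and fix $Q^m$.
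Because of $Z_2^m$, the vector $A_\cI$ is uniform and independent of
$M=(M_1,M_2)$. Because of $Z_1^m$, so is $B_\cJ$. Apply lemma \ref{Lem:ent}
with $M$ in place of $T$, and average over $Q^m$. This gives
\[
I(M;Y^m)\le\tfrac14\E\mu(\cI,\cJ)\log q
\le\tfrac m4\min\{\lambda_1,\lambda_2\}\log q .
\]
Fano's inequality completes the converse.

\emph{Upper bound on $\sigma_m$.} Every term of $\Psi$ is conditioned on
$(\Omega,Q^m)$, so fix their values. The tuples
$\Xi_j=(Z_j^m,U_j,V_j,X_j^m)$ are now independent. The vector $A_\cI$ is
uniform, independent of $\Xi_1$, and a function of $(\Xi_1,Z_2^m)$. Hence
\begin{align*}
H(T|A_\cI)&=H(U_1)+H(U_2,V_1\oplus V_2|U_1,A_\cI)\\
&\ge H(U_1)+H(U_2,V_1\oplus V_2|\Xi_1,Z_2^m)
\ge H(U_1|Z_1^m)+H(U_2,V_2|Z_2^m).
\end{align*}
Symmetrically, $H(T|B_\cJ)\ge H(U_2|Z_2^m)+H(U_1,V_1|Z_1^m)$. Insert both
bounds in lemma \ref{Lem:ent} and average. We obtain
$\Psi\le\frac14\E\mu(\cI,\cJ)\log q$, for every group $\mathcal V$.

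\emph{Lower bounds.} There is a matching of size $\mu(\cI,\cJ)$ between $\cI$
and $\cJ$ in which no use is matched to itself. This is clear if
$\min\{|\cI|,|\cJ|\}\le1$. Otherwise it follows from Hall's theorem, since any
two elements of one set are together adjacent to all of the other. Fix such a
matching for each value of $Q^m$.

Let $U_j$ be constant. Let $V_j\in\Fq^m$ have independent uniform entries at
the matched $i\in\cI$ and zeros elsewhere. Apply (\ref{Eq:pair}) to each
matched pair $(i,k)$ with the symbols $V_{1i},V_{2i}$, and set the remaining
inputs to zero. Then
\[
H(V_j|S_j^m)=\E\mu(\cI,\cJ)\log q,\qquad
H(V_1\oplus V_2|Y^m)\le\tfrac34\E\mu(\cI,\cJ)\log q .
\]
Identifying $\Fq^m$ with the additive group of $\mathbb F_{q^m}$, this is a
test channel for the $m$-letter extension of $\beta_f$, and it attains the
stated value of $\sigma_m$. By lemma \ref{Lem:code}, all pairs with
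$R_1+R_2\le\sigma_m$ lie in $\Capa$. The law of large numbers gives
$\E\mu(\cI,\cJ)/m\to\min\{\lambda_1,\lambda_2\}$.
\end{IEEEproof}

\subsection{Examples}

\begin{example}\label{Ex:ind}
Let $Q=(1,1)$ always, so that the states are independent. The sum capacity is
$\frac14\log q$, while $\sigma_1=0$. The gap is therefore unbounded in $q$.

The strict inclusion survives small perturbations of $W$. Indeed,
$H(T|Y,\Omega)=H(T|\Omega)+H(Y|T,\Omega)-H(Y|\Omega)$ is continuous in $W$
uniformly over test channels, and the rate of the two-letter scheme above is
continuous too. One may also take $q=2$ and hide $K$ from the receiver, so that
all alphabets are binary. Then $\sigma_1$ remains zero by data processing, and
the capacity remains positive by theorem \ref{Thm:zero}.
\end{example}

\begin{remark}
The channel of example \ref{Ex:ind} is an even mixture of two channels, given
by $K=1$ and $K=2$, and each has zero capacity by theorem \ref{Thm:zero}. Thus
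the sum capacity is not convex in $W$. It cannot be a supremum of expressions
convex in $W$ over a set of kernels that does not depend on $W$. The sum rate
bound in (\ref{Eq:PP}) is such an expression. Definition \ref{Def:st} escapes
this obstruction because (\ref{Eq:stat}) involves $W$.
\end{remark}

\begin{example}
Let $Q_1=Q_2$ equal $1$ with probability $\lambda\in(0,1)$, and call such uses
active. The sum capacity is $\frac\lambda4\log q$, and
\[
\sigma_m=\tfrac\lambda4\big(1-(1-\lambda)^{m-1}\big)\log q .
\]
No finite extension of an earlier region reaches capacity. For each fixed $m$,
the fraction of capacity attained tends to zero with $\lambda$. For $q=2$ and
$\lambda=\frac12$ we get $\sigma_m=\frac18-2^{-m-2}$.

In contrast, one symbol of memory suffices in $\Rst$. Let $U_1,U_2,F_1,G_2$ be
constant. At an inactive use, set $V_j=X_j=0$ and pass on the memories
unchanged. At an active use, draw $V_1,V_2$ uniformly from $\Fq$ and put
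\[
X_1=G_1'\oplus V_1,\qquad X_2=F_2,\qquad F_2'=Z_2\ominus V_2,\qquad G_1=Z_1 .
\]
At such a use, let $D=B$ if $K=2$, and let $D$ be an erasure symbol $*$
otherwise. Each memory is determined by the nearest active use on the
appropriate side. We thus have a regular, shift invariant run, and lemma
\ref{Lem:run} applies.

The rules apply (\ref{Eq:pair}) to consecutive active uses. At an active use,
the event $\{K=1,\,D'\ne*\}$ has probability $\frac14$, and on it
$A\ominus D'=V_1\oplus V_2$. Hence $\Gamma=\lambda\log q$ and
$H(T|Y,D')\le\frac34\lambda\log q$. So (\ref{Eq:new}) gives the whole capacity
region, with $|\mathcal F_2|=|\mathcal G_1|=q$ and $|\mathcal D|=q+1$.
\end{example}

\subsection{The memory cannot be bounded}

\begin{thm}\label{Thm:card}
Consider the CD-MAC with $q=2$, $Q_1$ uniform and $Q_2=1-Q_1$, whose sum
capacity is $\frac18$. For an integer $L\ge1$, let $\rho_L$ be the supremum of
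the sum rate bound in (\ref{Eq:new}) over stationary test channels with
$\min\{|\mathcal D|,|\mathcal F_1||\mathcal F_2|\}\le2^L$. All other alphabets
are unrestricted. Then
\[
\frac1{768L}\le\frac18-\rho_L\le\frac1{8(L+1)} .
\]
In particular, theorem \ref{Thm:cap} fails under any bound on the memory
alphabets, even a bound that depends on the channel.
\end{thm}
\begin{IEEEproof}
Here $\cI$ and $\cJ$ partition $[m]$, and $\Lambda=|\cI|-|\cJ|$ is a sum of $m$
independent fair signs. H\"older's inequality gives
$\E|\Lambda|\ge(\E\Lambda^2)^{3/2}/(\E\Lambda^4)^{1/2}\ge\sqrt{m/3}$. By
theorem \ref{Thm:CD},
\[
\sigma_m=\frac18-\frac{\E|\Lambda|}{8m}\le\frac18-\frac1{8\sqrt{3m}} .
\]
Take $n=768L^2$ in (\ref{Eq:compare}). Then
$\rho_L\le\frac18-\frac1{384L}+\frac1{768L}$, which is the first inequality.

For the second, call a use opening if $Q_1=1$ and closing otherwise, and match
the uses as parentheses. Let $U_1,U_2,F_1,G_2$ be constant. Let $F_2$ and $G_1$
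be stacks of $L$ bits, and $D$ a stack of $L$ symbols from $\{0,1,*\}$. A push
discards the bottom entry. A pop inserts a filler at the bottom, which is $0$
for $F_2,G_1$ and $*$ for $D$. The rules are as follows.
\begin{itemize}
\item At an opening use, draw fair bits $V_1,V_2$. Send
$X_1=\mathrm{top}(G_1')\oplus V_1$ and $X_2=0$. Obtain $F_2'$ by pushing
$Z_2\oplus V_2$ on $F_2$, and obtain $G_1,D$ by popping $G_1',D'$.
\item At a closing use, set $V_1=V_2=X_1=0$ and send $X_2=\mathrm{top}(F_2)$.
Obtain $F_2'$ by popping $F_2$, and $G_1$ by pushing $Z_1$ on $G_1'$. Obtain
$D$ by pushing on $D'$ the symbol $B$ if $K=2$, and $*$ if $K=1$.
\end{itemize}
Any $L$ consecutive pops reset a stack. The rules therefore define, almost
surely, a regular and shift invariant run, and lemma \ref{Lem:run} applies.

After an opening use $i$, start a walk at height $1$ that moves up at opening
uses and down at closing uses. It first hits $0$ at the use $k$ matched to $i$.
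In each of the three stacks, the depth of the entry belonging to $(i,k)$ is the
height of the walk. So all three entries survive if the walk hits $0$ before
$L+1$, and none survives otherwise. Survival has probability $L/(L+1)$.

Consequently, at an opening use, the event
$\{K=1,\ \mathrm{top}(D')\ne*\}$ has probability $L/(4(L+1))$. On this event
(\ref{Eq:pair}) gives $A\oplus\mathrm{top}(D')=V_1\oplus V_2$. Thus
\[
\Gamma=\frac12,\qquad
H(T|Y,D')\le\frac12\Big(1-\frac L{4(L+1)}\Big),
\]
and $\rho_L\ge L/(8(L+1))$, since $|\mathcal F_1||\mathcal F_2|=2^L$.
\end{IEEEproof}

\section{Concluding Remarks}

Adding stationary two-sided memory to the region of \cite{PP} gives the
capacity region of every MAC-DSTx. The converse stores a block code in the
memory, so theorem \ref{Thm:cap} does not by itself give an algorithm for
computing the region to a prescribed accuracy. Theorem \ref{Thm:card} shows
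that unbounded alphabets cannot be avoided in this formula. It makes no claim
about formulas of other kinds. Each fixed choice of alphabets gives an inner
bound described by finitely many parameters. Already with one-bit encoder
memories, such a bound can reach rates that no finite extension of the earlier
regions reaches, over any Abelian group.

\appendices

\section{Proof of lemma \ref{Lem:code}}\label{App:code}

The bins below are unions of cosets of a common linear code, as in
\cite{PP,Pad}. The analysis uses the change of measure method of random binning
\cite{YAG}.

Regard $m$ channel uses as one letter and code over $N$ such letters. Other
block lengths are handled by padding. We drop the superscript $m$. Lower case
letters denote sequences of length $N$, and $p$ is the product pmf. Let
$\mathcal V$ be a vector space over $\Fq$. Fix $\eta\in(0,1)$ and
$0<\delta<\eta/(1+a_1+a_2+c)$. Put $\alpha_j=(1-\delta)a_j$ and
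$r=\lfloor N(1-\delta)c/\log q\rfloor$. User $j$ has
$\mathsf M_j=\lceil2^{N(R_j-\eta)}\rceil$ messages.

\emph{Code and encoding.} Draw the following independently:
\begin{itemize}
\item an i.i.d.\ time-sharing sequence $\omega$, known to all terminals;
\item a uniformly random linear map $\Phi:\mathcal V^N\to\Fq^r$;
\item for each $j$, message $m_j$ and sequence $u$, a bit $\xi_j(m_j,u)$ of
mean $2^{-N\alpha_j}$ and a uniform vector $\zeta_j(m_j,u)\in\Fq^r$.
\end{itemize}
Given $m_j$ and $s_j$, define
\[
w_j(u,v)=2^{N\alpha_j}q^r\,\xi_j(m_j,u)\,1\{\Phi v=\zeta_j(m_j,u)\},\qquad
\Upsilon_j=\sum_{u,v}p(u,v|s_j,\omega)\,w_j(u,v).
\]
Encoder $j$ picks $(u,v)$ with probability
$p(u,v|s_j,\omega)w_j(u,v)/\Upsilon_j$, and then draws its input from
$p(x_j|u,v,s_j,\omega)$. It acts arbitrarily if $\Upsilon_j=0$.

\emph{Covering.} We show that $\E|\Upsilon_j-1|\to0$. Each weight has mean $1$,
even given $\Phi$. The mean of $w_j(u,v)w_j(u',v')$ is $1$ if $u\ne u'$. It is
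$2^{N\alpha_j}$ if $u=u'$ and $v\ne v'$, and it is $2^{N\alpha_j}q^r$ if the
pairs are equal. Restrict the sum $\Upsilon_j$ to pairs with
\[
p(u|s_j,\omega)\le2^{-N(1-\delta/2)a_j},\qquad
p(u,v|s_j,\omega)\le2^{-N(1-\delta/2)(a_j+c)} .
\]
The omitted part has mean tending to zero, by the law of large numbers and the
hypotheses on $a_j,c$. Given $(s_j,\omega)$, the restricted sum has variance at
most
\[
(2^{N\alpha_j}-1)\,2^{-N(1-\delta/2)a_j}
+(2^{N\alpha_j}q^r-1)\,2^{-N(1-\delta/2)(a_j+c)} .
\]
Each term is either zero or exponentially small, which proves the claim.

\emph{Change of measure.} Let $P$ be the joint law of the code and the
transmission, and put $\tilde P=\Upsilon_1\Upsilon_2P$. Given $\Phi$, $\omega$,
the states and the messages, $\Upsilon_1$ and $\Upsilon_2$ are independent with
mean $1$. So $\tilde P$ is a probability measure, and
\[
\|\tilde P-P\|_1\le\E|\Upsilon_1-1|+\E|\Upsilon_2-1|\to0 .
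\]
Under $\tilde P$, the sequences of $(\Omega,S,U,V,X,Y)$ are i.i.d.\ according
to the test channel. The two entries in use satisfy $\xi_j(m_j,u_j)=1$ and
$\zeta_j(m_j,u_j)=\Phi v_j$. All other entries of $\xi_j,\zeta_j$ keep their
original laws and are independent of everything else.

\emph{Decoding.} Call $t=(u_1,u_2,v)$ plausible if
\[
p(t|y,\omega)\ge2^{-N(H(T|Y,\Omega)+\delta)},\qquad
p(t|u_j,y,\omega)\ge2^{-N(H(T|U_j,Y,\Omega)+\delta)}\quad(j=1,2).
\]
The decoder looks for a unique message pair $(m_1',m_2')$ for which some
plausible $(u_1',u_2',v')$ satisfies
\[
\xi_1(m_1',u_1')=\xi_2(m_2',u_2')=1,\qquad
\Phi v'=\zeta_1(m_1',u_1')\oplus\zeta_2(m_2',u_2').
\]
Under $\tilde P$, the true pair passes with probability tending to one, by the
linearity of $\Phi$ and the law of large numbers.

Consider a candidate with a wrong message pair. Suppose first that
$(m_\oj',u_\oj')$ is the entry in use. Then $m_j'\ne m_j$. There are at most
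$(\mathsf M_j-1)2^{N(H(T|U_\oj,Y,\Omega)+\delta)}$ such candidates, and each
passes with probability $2^{-N\alpha_j}q^{-r}$. Suppose next that neither entry
is in use. There are at most
$(\mathsf M_1\mathsf M_2-1)2^{N(H(T|Y,\Omega)+\delta)}$ such candidates, and
each passes with probability $2^{-N(\alpha_1+\alpha_2)}q^{-r}$.

The first class is empty if $R_j=0$, and the second is empty if $R_1+R_2=0$.
Otherwise the corresponding inequality of the lemma holds. Moreover
$\mathsf M_j-1\le2^{N(R_j-\eta)}$ and
$\mathsf M_1\mathsf M_2-1\le3\cdot2^{N(R_1+R_2-\eta)}$. Each class therefore
contributes at most $3q\,2^{-N(\eta-\delta(1+a_1+a_2+c))}$, which tends to
zero.

Under $\tilde P$, and hence under $P$, the probability of a decoding error or
of an empirical cost above $\tau_j+\eta/2$ thus tends to zero. Fix the code,
$\omega$ and the private randomness of the encoders so that this probability is
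at most its average. The costs are bounded, so the expected costs are at most
$\tau_j+\eta$ for large $N$. Since $\eta$ is arbitrary, the lemma follows.

\section{A lower bound on
$H(T|E,A_{\cI\cap E},B_{\cJ\setminus E})$}\label{App:ent}

We prove lemma \ref{Lem:ent}. The argument is a submodularity interpolation of
Shearer type \cite{CGFS}. Interpolation in two erasure masks is also used by
Xiao \cite{Xiao}.

If $\cI=\cJ$ is a singleton, the left side equals
$\frac12[H(T|A_\cI)+H(T|B_\cJ)]$ and there is nothing to prove. Otherwise
assume by symmetry that $|\cI|\ge|\cJ|$. For fixed sets $e,e'\subseteq[m]$ put
$h(e,e')=H(T,A_{\cI\cap e},B_{\cJ\cap e'})$. Each observed symbol has entropy
at most $\log q$, so
\begin{equation}\label{Eq:B1}
H(T|E,A_{\cI\cap E},B_{\cJ\setminus E})\ge
\E h(E,E^c)-\tfrac12(|\cI|+|\cJ|)\log q .
\end{equation}

Let $E'$ be an independent copy of $E$. Fix a position $i$ and the memberships
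of all other positions. Let $h_{ab}$ be the value of $h$ when the indicators of
$i\in e$ and $i\in e'$ are $a$ and $b$. Submodularity of entropy gives
$h_{10}+h_{01}\ge h_{11}+h_{00}$. So replacing complementary memberships at $i$
by independent ones does not increase the mean of $h$. Doing so at every
position gives $\E h(E,E^c)\ge\E h(E,E')$.

Submodularity also gives $h(e,e')+h(e^c,e')\ge h([m],e')+h(\emptyset,e')$, and
likewise in the second argument. The complement of a uniformly random set is
uniformly random. Hence
\[
\E h(E,E')\ge\tfrac14\big[H(T,A_\cI,B_\cJ)+H(T,A_\cI)+H(T,B_\cJ)+H(T)\big].
\]
Each of the first two entropies is at least $H(T|A_\cI)+|\cI|\log q$. The third
equals $H(T|B_\cJ)+|\cJ|\log q$, and the fourth is at least $H(T|B_\cJ)$.
Substituting in (\ref{Eq:B1}) leaves
$\frac12[H(T|A_\cI)+H(T|B_\cJ)]-\frac14|\cJ|\log q$, as required.

\begin{thebibliography}{99}
\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random
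parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, 1980.
\bibitem{PZ} T.~Philosof and R.~Zamir, ``On the loss of single-letter
characterization: the dirty multiple access channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009.
\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of
binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{PP} A.~Padakandla and S.~S. Pradhan, ``Achievable rate region based on
coset codes for multiple access channel with states,'' arXiv:1301.5655.
\bibitem{HSP} M.~Heidari, F.~Shirani and S.~S. Pradhan, ``A new achievable rate
region for multiple-access channel with states,'' arXiv:1702.02330.
\bibitem{SS} F.~Salek and G.~Smith, ``A single-letter characterization of the
broadcast channel capacity region,'' arXiv:2612.20853.
\bibitem{Han} T.~S. Han, ``A general coding scheme for the two-way channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.
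\bibitem{VP} R.~Venkataramanan and S.~S. Pradhan, ``A new achievable rate
region for the multiple-access channel with noiseless feedback,'' \emph{IEEE
Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Sch} M.~P. Sch\"utzenberger, ``A remark on finite transducers,''
\emph{Information and Control}, vol.~4, 1961.
\bibitem{JS} D.~Jia and N.~Sakharwade, ``Tensor products of process matrices
with indefinite causal structure,'' \emph{Phys. Rev. A}, vol.~97, 2018.
\bibitem{Pad} A.~Padakandla, ``Communicating over a classical-quantum MAC with
state information distributed at senders,'' arXiv:2203.01308.
\bibitem{YAG} M.~H. Yassaee, M.~R. Aref and A.~Gohari, ``Achievability proof
via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory},
vol.~60, 2014.
\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer,
``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin.
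Theory Ser. A}, vol.~43, 1986.
\bibitem{Xiao} M.~Xiao, ``The uncomputability of quantum capacity,''
arXiv:2612.19998.
\end{thebibliography}
\end{document}
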